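# A Short Proof of the Greedy Guarantee for Non-submodular Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the guarantee $\frac1\alpha(1-e^{-\alpha\gamma})$ of Bian, Buhmann, Krause and Tschiatschek for greedy maximization of a nondecreasing set function with curvature $\alpha$ and submodularity ratio $\gamma$ under a cardinality constraint. Their proof compares a family of linear programs, one for each way in which the greedy and optimal solutions can overlap. We give a half-page proof that needs no linear program and no induction. It splits the greedy gains into a geometric sequence and a nonnegative excess, and bounds the optimum at a single step where the excess vanishes. We obtain the exact finite-budget factor, for both the global and the greedy versions of the parameters. The argument also covers inexact selections and any number of steps.

## 1. Introduction

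Many selection tasks, among them choosing experiments and choosing features, take the form

$$\max_{S\subseteq\mathcal V,\ |S|\le K}F(S),\tag{P}$$

where $\mathcal V$ has $n\ge K\ge1$ elements and $F:2^{\mathcal V}\to\mathbb R_+$ is nondecreasing. The usual method is the following.

> **Algorithm 1 (Greedy).** Start from $S^0=\emptyset$. For $t=1,\dots,K$, pick $j_t\in\mathcal V\setminus S^{t-1}$ maximizing $F(S^{t-1}\cup\{j_t\})$ and set $S^t=S^{t-1}\cup\{j_t\}$. Return $S^K$.

For submodular $F$, Greedy attains a fraction $1-1/e$ of the optimum (Nemhauser et al., 1978). Conforti and Cornuéjols (1984) sharpened this using the *curvature*, and Das and Kempe (2011) extended it beyond submodular functions using the *submodularity ratio*. Bian et al. (2017) unified these results in one tight bound.

That bound follows from a simple recurrence if Greedy never picks an element of the optimal set. When it does, the recurrence can fail. Bian et al., following Conforti and Cornuéjols, therefore attach a linear program (LP) to each overlap pattern. They prove a monotonicity property of its optimal solutions by a perturbation argument, and then transform the programs column by column until the overlap is gone.

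We show that these steps can be dropped. The contributions are:

- A self-contained proof of Theorem 1 of Bian et al. (2017) at full strength, which treats all overlap patterns at once.
- An extension, by the same proof, to inexact selections and to any number of steps. It corrects a bound that Bian et al. state in a footnote.

**Notation.** Write $[t]=\{1,\dots,t\}$, $\rho_\Omega(S)=F(\Omega\cup S)-F(S)$ and $\rho_v(S)=\rho_{\{v\}}(S)$. The gain of Greedy in step $i$ is $\rho_i=\rho_{j_i}(S^{i-1})\ge0$. Ties are broken arbitrarily, and $0^0=1$. We fix an optimal solution $\Omega^*$ of (P). By monotonicity we may take $|\Omega^*|=K$.

## 2. Submodularity Ratio and Curvature

We use the parameters of Bian et al. (2017).

**Definition 1 (Submodularity ratio).** Consider the inequality

$$\sum_{\omega\in\Omega\setminus S}\rho_\omega(S)\ \ge\ \gamma\,\rho_\Omega(S).$$

The largest $\gamma$ for which it holds for all $\Omega,S\subseteq\mathcal V$ is the *submodularity ratio*. Requiring it only for $|\Omega|=K$ and $S\in\{S^0,\dots,S^{K-1}\}$ gives the *greedy submodularity ratio*.

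**Definition 2 (Curvature).** Consider the inequality

$$\rho_v(S\cup\Omega)\ \ge\ (1-\alpha)\,\rho_v(S),\qquad v\notin S\cup\Omega.$$

The smallest $\alpha\ge0$ for which it holds for all such $\Omega,S,v$ is the *curvature*. Requiring it only for $|\Omega|=K$ and $(S,v)=(S^{i-1},j_i)$ with $i<K$ gives the *greedy curvature*.

**Remark 1.** Either version of each parameter satisfies

$$\sum_{\omega\in\Omega^*\setminus S^t}\rho_\omega(S^t)\ge\gamma\,\rho_{\Omega^*}(S^t)\qquad(0\le t<K),\tag{R}$$

$$\rho_{j_i}(S^{i-1}\cup\Omega^*)\ge(1-\alpha)\rho_i\qquad(1\le i<K,\ j_i\notin\Omega^*).\tag{C}$$

We use nothing else about $\gamma$ and $\alpha$.

## 3. Approximation Guarantee

**Theorem 1 (Bian et al., 2017).** *Let $F$ be nonnegative and nondecreasing, and let $\gamma,\alpha\in[0,1]$ satisfy (R) and (C). In particular, they may be the submodularity ratio and the curvature, each in its global or its greedy version. Then*

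$$F(S^K)\ \ge\ \frac1\alpha\left[1-\Big(1-\frac{\alpha\gamma}{K}\Big)^K\right]F(\Omega^*)\ \ge\ \frac1\alpha\big(1-e^{-\alpha\gamma}\big)F(\Omega^*).$$

*At $\alpha=0$, both factors are read as their limit $\gamma$.*

### 3.1 Interpreting Theorem 1

Setting $\gamma=1$ gives the bound of Conforti and Cornuéjols, and setting $\alpha=1$ gives that of Das and Kempe. In general, the first factor is a geometric sum. Put

$$q=1-\frac{\alpha\gamma}{K},\qquad y_i=\frac\gamma K\,q^{\,i-1},\qquad b=\sum_{i=1}^K y_i.$$

Since $0\le q\le1$ and $\alpha y_i=q^{i-1}-q^i$, we have

$$0\le y_i\le\frac1K,\qquad b\le1,\qquad \alpha\sum_{i=1}^t y_i=1-q^t.\tag{1}$$

So $b$ is the first factor in Theorem 1, also when $\alpha=0$. The theorem says that the greedy gains add up to at least as much as the reference gains $y_iF(\Omega^*)$, although an individual gain may fall short.

### 3.2 Proof of Theorem 1

**Proof overview.** Every greedy step gives an upper bound on $F(\Omega^*)$ that is linear in the gains. We use just one step: the one whose gain is smallest relative to $y_i$.

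**The proof.** The second inequality follows from $q^K\le e^{-\alpha\gamma}$, so we must show $F(S^K)\ge bF(\Omega^*)$. This is trivial for $\gamma=0$. Let $\gamma>0$, so that $y_1,\dots,y_K>0$. We may assume $F(\emptyset)=0$, because subtracting $F(\emptyset)$ changes no gain and, as $b\le1$, adding it back preserves the inequality.

For $0\le t<K$, let $I_t=\{i\in[t]:j_i\in\Omega^*\}$, and define the linear form

$$U_t(\boldsymbol x)=\sum_{i\in I_t}x_i+\alpha\sum_{i\in[t]\setminus I_t}x_i+\frac{K-|I_t|}{\gamma}\,x_{t+1}.$$

*Step 1: $F(\Omega^*)\le U_t(\boldsymbol\rho)$.* We have

$$F(\Omega^*)+(1-\alpha)\sum_{i\in[t]\setminus I_t}\rho_i\ \le\ F(\Omega^*\cup S^t)\ \le\ \sum_{i=1}^t\rho_i+\frac{K-|I_t|}{\gamma}\,\rho_{t+1}.$$

For the left inequality, add $j_1,\dots,j_t$ to $\Omega^*$ in order and apply (C). The right inequality is (R), because each of the $K-|I_t|$ elements of $\Omega^*\setminus S^t$ has gain at most $\rho_{t+1}$ at $S^t$. Rearranging gives the claim.

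*Step 2: $U_t(\boldsymbol y)\le1$.* By (1), $q^t\ge1-\alpha b\ge1-\alpha$. Hence $y_{t+1}/\gamma=q^t/K\ge(1-\alpha)y_i$ for every $i$, and

$$U_t(\boldsymbol y)=\underbrace{\alpha\sum_{i=1}^ty_i+\frac K\gamma\,y_{t+1}}_{=\,(1-q^t)+q^t}\ +\ \sum_{i\in I_t}\underbrace{\Big((1-\alpha)y_i-\frac{y_{t+1}}\gamma\Big)}_{\le\,0}\ \le\ 1.$$

*Step 3: choose the step.* Let $\lambda=\min_{i\in[K]}\rho_i/y_i\ge0$, attained at $i=t+1$. Then $\boldsymbol\rho=\lambda\boldsymbol y+\boldsymbol e$ with $\boldsymbol e\ge0$ and $e_{t+1}=0$. Put $E=\sum_{i=1}^Ke_i$. Apart from that of $x_{t+1}$, all coefficients of $U_t$ are at most $1$, so $U_t(\boldsymbol e)\le E$. Steps 1 and 2 now give

$$F(\Omega^*)\le\lambda\,U_t(\boldsymbol y)+U_t(\boldsymbol e)\le\lambda+E.$$

Therefore

$$F(S^K)=\sum_{i=1}^K\rho_i=b\lambda+E\ \ge\ b(\lambda+E)\ \ge\ b\,F(\Omega^*).\qquad\blacksquare$$

### 3.3 Tightness Result

The last display in fact gives $F(S^K)\ge bF(\Omega^*)+(1-b)E$ for normalized $F$. When $0<b<1$, equality in the first bound of Theorem 1 thus forces the gains to be exactly geometric. Bian et al. showed that equality does occur. For completeness, Appendix A verifies a piecewise linear variant of their example.

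**Proposition 1 (Bian et al., 2017).** *For all $K\ge2$, $\gamma\in(0,1]$ and $\alpha\in[0,1]$, there is a nonnegative nondecreasing $F$ with submodularity ratio $\gamma$ and curvature $\alpha$ on which some run of Greedy has $F(S^K)=bF(\Omega^*)>0$.*

## 4. Applications

The proof also applies when Greedy runs for a different number of steps or selects only approximately. Call a selection *$\eta$-greedy*, for $\eta\in(0,1]$, if its gain is at least $\eta$ times the largest available gain. We still compare with the best set $\Omega^*$ of size $K$.

**Proposition 2.** *Let $F$ be nonnegative and nondecreasing, with global submodularity ratio $\gamma\in[0,1]$ and global curvature $\alpha\in[0,1]$. After any number $L\in[n]$ of $\eta$-greedy selections,*

$$F(S^L)\ \ge\ \min\left\{1,\ \frac1\alpha\Big[1-\Big(1-\frac{\alpha\eta\gamma}K\Big)^L\Big]\right\}F(\Omega^*).$$

*At $\alpha=0$, the second entry is read as $\eta\gamma L/K$.*

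The proof is in Appendix B.

**Remark 2.** In the footnote to their Theorem 1, Bian et al. state the factor $\alpha^{-1}(1-e^{-\alpha\gamma L/K})$ for $L>K$, without truncation at $1$. The truncation is needed. Let $F(S)=|S\cap\Omega^*|$ and $n\ge L>K$. Then $\alpha=0$, $\gamma=1$ and $F(S^L)=F(\Omega^*)$, while the untruncated factor is $L/K>1$.

## 5. Related Work

**Relation to Conforti and Cornuéjols (1984) and Bian et al. (2017).** The inequality in Step 1 is theirs. It is Lemma 1 of Bian et al., and for submodular functions it is Lemma 5.1 of Conforti and Cornuéjols. We have included its proof. The sequence $\boldsymbol y$ also comes from that work, where it solves the LP without overlap. Our contribution is Steps 2 and 3, which replace the comparison of LPs (Lemmas 2 and 3 and Claims 1 and 2 of Bian et al.). Scaling a comparison vector until it touches a given one is an old device, familiar from maximum principles and from the Collatz–Wielandt approach to Perron–Frobenius theory. We have not seen it used for this bound.

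**Other proofs without LPs.** Gupta et al. (2018, Appendix B) propose a short proof of Theorem 1. They discard the overlap terms and apply induction to the recurrence

$$F(\Omega^*)\le\alpha F(S^t)+\frac K\gamma\,\rho_{t+1}.\tag{2}$$

To justify (2), they introduce a modified curvature $\alpha_G$ (their Eq. (7)), which satisfies $\rho_k\ge(1-\alpha_G)\rho_i$ whenever $i\le k$ and $j_i\in\Omega^*$. They then use $\alpha_G\le\alpha$.

This last inequality is false in general. Take $K=2$ and the modular function on two elements of weights $2$ and $1$. Here $\alpha=0$ and $\gamma=1$, but $\alpha_G\ge\frac12$, and (2) at $t=1$ reads $3\le2$. Their argument therefore gives a bound in terms of $\alpha_G$, not Theorem 1. In our Step 2, the overlap terms are discarded only for $\boldsymbol y$, where they do have the right sign.

Chen and Kuhnle (2026) give a short recurrence for a pruned greedy algorithm on submodular functions. It requires a curvature parameter of at least $1$, and for smaller curvature they appeal to Conforti and Cornuéjols. Vondrák (2010) obtains $\alpha^{-1}(1-e^{-\alpha})$ for submodular functions over any matroid, using the continuous greedy algorithm.

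**Refinements and variants.** Laitila and Moilanen (2015) combine the LP comparison with duality to improve the submodular bound in terms of $|S^K\cap\Omega^*|$. We do not reprove that refinement. Friedrich et al. (2019) adapt the method of Conforti and Cornuéjols to non-monotone functions and partition matroids. Goundan and Schulz (2007) study inexact greedy selections for submodular functions.

## 6. Conclusion

The guarantee of Bian et al. follows from the standard one-step inequality, applied once, at the step whose gain is smallest relative to a geometric sequence. The geometric part of the gains contributes $b\lambda$ to the greedy value and at most $\lambda$ to the bound on the optimum. The excess contributes $E$ to the former and at most $E$ to the latter. This holds however the greedy and optimal solutions overlap.

## References

- A. A. Bian, J. M. Buhmann, A. Krause and S. Tschiatschek. Guarantees for greedy maximization of non-submodular functions with applications. *ICML*, 2017. arXiv:1703.02100.
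- Y. Chen and A. Kuhnle. Curvature beyond positivity: greedy guarantees for arbitrary submodular functions. arXiv:2605.07902, 2026.
- M. Conforti and G. Cornuéjols. Submodular set functions, matroids and the greedy algorithm: tight worst-case bounds and some generalizations of the Rado–Edmonds theorem. *Discrete Applied Mathematics* 7:251–274, 1984.
- A. Das and D. Kempe. Submodular meets spectral: greedy algorithms for subset selection, sparse approximation and dictionary selection. *ICML*, 2011.
- T. Friedrich, A. Göbel, F. Neumann, F. Quinzan and R. Rothenberger. Greedy maximization of functions with bounded curvature under partition matroid constraints. *AAAI*, 2019. arXiv:1811.05351.
- P. R. Goundan and A. S. Schulz. Revisiting the greedy approach to submodular set function maximization. Optimization Online, 2007.
- G. Gupta, S. Pequito and P. Bogdan. Approximate submodular functions and performance guarantees. arXiv:1806.06323, 2018.
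- J. Laitila and A. Moilanen. New performance guarantees for the greedy maximization of submodular set functions. arXiv:1506.00423, 2015.
- G. L. Nemhauser, L. A. Wolsey and M. L. Fisher. An analysis of approximations for maximizing submodular set functions I. *Mathematical Programming* 14:265–294, 1978.
- J. Vondrák. Submodularity and curvature: the optimal algorithm. *RIMS Kôkyûroku Bessatsu* B23:253–266, 2010.

## Appendix

Theorem 1 does not depend on this appendix.

### A. Proof of Proposition 1

Let $\mathcal V$ be the disjoint union of $A=\{a_1,\dots,a_K\}$ and a set $\Omega$ of size $K$. Define $\varphi$ by $\varphi(0)=0$, $\varphi(1)=\gamma/K$ and $\varphi(K)=1$, interpolating linearly. Its slope on $[1,K]$ is at least $1/K$. So $\varphi$ is increasing and convex, and $\varphi(k)\le k/K$. For $T\subseteq\mathcal V$, put

$$p=\sum_{i:\,a_i\in T}y_i,\qquad h=\varphi(|T\cap\Omega|),\qquad F(T)=p+h-\alpha ph.$$

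Both $p$ and $h$ lie in $[0,1]$. If adding a set $W\subseteq\mathcal V\setminus T$ raises them by $\Delta p$ and $\Delta h$, then

$$\rho_W(T)=(1-\alpha h)\Delta p+(1-\alpha p)\Delta h-\alpha\,\Delta p\,\Delta h.\tag{3}$$

*Monotonicity and curvature.* By (3), an element $a_i\notin T$ has gain $(1-\alpha h)y_i$. An element of $\Omega\setminus T$ has gain $(1-\alpha p)\delta$, where $\delta$ is the next increment of $\varphi$. The factors in parentheses lie in $[1-\alpha,1]$, and $\delta$ does not decrease as $T$ grows. Hence $F$ is nondecreasing with $F(\emptyset)=0$, and its curvature is at most $\alpha$. The curvature equals $\alpha$ because $\rho_{a_1}(\Omega)=(1-\alpha)\rho_{a_1}(\emptyset)$ and $\rho_{a_1}(\emptyset)>0$.

*Submodularity ratio.* Let $k=|W\cap\Omega|$. The individual gains of the elements of $W$ add up to $(1-\alpha h)\Delta p+(1-\alpha p)k\delta$, where the second term is absent if $k=0$. If $T$ meets $\Omega$, then $k\delta=\Delta h$. Otherwise $k\delta=\gamma k/K\ge\gamma\Delta h$. By (3), the sum is at least $\gamma\rho_W(T)$ in both cases. Equality holds for $T=\emptyset$ and $W=\Omega$, so the ratio is $\gamma$.

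*The greedy run.* At $T=\{a_1,\dots,a_t\}$ with $t<K$, equation (1) gives $1-\alpha p=q^t$. Each element of $\Omega$ therefore has gain $y_{t+1}$, and each remaining $a_i$ has gain $y_i\le y_{t+1}$. Greedy may thus pick $a_{t+1}$ at every step and return $A$, which has value $b>0$. Since $F(\Omega)=1$ and Theorem 1 gives $F(\Omega^*)\le1$, the ratio is exactly $b$. $\blacksquare$

### B. Proof of Proposition 2

As before, assume $\gamma>0$ and $F(\emptyset)=0$. With the global parameters, (R) and (C) hold at every step. Each element of $\Omega^*\setminus S^t$ has gain at most $\rho_{t+1}/\eta$ at $S^t$. So Step 1 holds for all $t<L$, with $\eta\gamma$ in place of $\gamma$. Make the same replacement in $q$, $y_i$ and $U_t$, and put $b_\ell=\sum_{i\le\ell}y_i$. We must show $F(S^L)\ge\min\{1,b_L\}F(\Omega^*)$.

If $b_\ell\ge1$ for some $\ell<L$, then by monotonicity it suffices to prove the claim for the least such $\ell$. We may therefore assume $b_t<1$ for all $t<L$. Then $q^t=1-\alpha b_t$ is positive and at least $1-\alpha$. Hence $y_1,\dots,y_L>0$, and Step 2 holds for all $t<L$.

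Step 3, with the minimum and the sum taken over $[L]$, gives $F(\Omega^*)\le\lambda+E$. Thus

$$F(S^L)=b_L\lambda+E\ \ge\ \min\{1,b_L\}(\lambda+E)\ \ge\ \min\{1,b_L\}\,F(\Omega^*).\qquad\blacksquare$$
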